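\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={5.4in, 9.6in}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cantor}{2^{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\LZ}{\mathrm{LZ}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Mix}{\mathrm{Mix}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Compression and entropy of Martin-L\"of random sequences without ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a computable ergodic measure, the Kolmogorov complexity per bit of every Martin-L\"of random sequence converges to the entropy. For a stationary measure that is not ergodic, one has to condition on the limit frequencies of the sequence, and Bauwens showed that random points can be atypical for conditional measures. We determine what remains true.
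Let $x$ be random for some stationary measure, which need be neither ergodic nor computable. We show that the Lempel--Ziv algorithm always compresses the first $n$ bits of $x$ to their Kolmogorov complexity, up to $o(n)$.
We also show that the limit frequencies of $x$ define an ergodic measure, whose entropy is the complexity per bit of~$x$, unless the jump of $x\oplus\emptyset'$ computes~$\emptyset'''$.
This threshold is exact: there are a computable stationary measure and a random $x\le_T\emptyset''$ whose prefixes have logarithmic complexity, although its limit frequencies have almost one bit of entropy.
\end{abstract}

Vladimir V'yugin and Mathieu Hoyrup determined how well a random sequence for an ergodic measure can be compressed. We write $x_{<n}$ for the first $n$ bits of $x\in\cantor$, $K$ for prefix complexity, and $h(P)$ for the entropy per bit of~$P$.

\begin{theorem}[V'yugin~\cite{Vyugin98}, Hoyrup~\cite{Hoyrup12}]\label{th:ergodic}
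If $P$ is a computable ergodic measure on $\cantor$ and $x$ is Martin-L\"of random for $P$, then $K(x_{<n})/n$ converges to $h(P)$.
\end{theorem}

\noindent
For $P$-almost all $x$, this is Brudno's algorithmic form of the Shannon--McMillan--Breiman theorem~\cite{Brudno}. We ask what happens if $P$ is only \emph{stationary}, i.e., invariant under the shift~$T$. We call $x$ \emph{stationary-random} if it is Martin-L\"of random for at least one stationary measure.\footnote{The measure need not be computable. We use blind (Hippocratic) tests~\cite{KH}, which have no access to the measure. Randomness with access to the measure implies blind randomness, so our positive results hold for both definitions. The measure in our counterexample is computable, and then the definitions agree. Randomness for classes of measures is studied in~\cite{BGHRS}.}

The statement of Theorem~\ref{th:ergodic} has to be changed. The average of the uniform measure $\lambda$ and the point mass at $000\dots$ has entropy $1/2$, while its random sequences have complexity $0$ or $1$ per bit. So the entropy must be read from the sequence. The following result makes this possible.

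\begin{theorem}[V'yugin~\cite{Vyugin98}; see~\cite{Shen} for this form]\label{th:freq}
If $x$ is stationary-random, then every word has a limit frequency in~$x$.
\end{theorem}

\noindent
These frequencies define a stationary measure $Q_x$, the \emph{limit measure} of~$x$. By the ergodic decomposition theorem, for $P$-almost all $x$ the measure $Q_x$ is ergodic and is the conditional measure of $P$ given the limit frequencies. Brudno's theorem, applied to these conditional measures, gives for $P$-almost all $x$
\begin{equation}\label{eq:entropy}
\lim_{n\to\infty} K(x_{<n})/n = h(Q_x).
\end{equation}

\bigskip
To obtain~\eqref{eq:entropy} for every random $x$, one would like to know that $x$ is random for its conditional measure. This is a statement in the form of van Lambalgen's theorem. For computable measures on pairs, Takahashi~\cite{Tak08,Tak11} proved that the conditional measure exists at each random condition, and that van Lambalgen's theorem holds if this measure is computable from the condition. Bauwens~\cite{Bauwens} showed that the last assumption cannot be dropped; see also~\cite{BST}. For the ergodic decomposition, Hoyrup~\cite{Hoyrup11,Hoyrup13} treated measures whose decomposition is effective and left the general case open. Takahashi's theorem has a simple counterpart here, which we prove below.

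\begin{proposition}\label{prop:computable}
If $x$ is stationary-random and $Q_x$ is computable, then $x$ is Martin-L\"of random for~$Q_x$. In particular, a normal sequence is Martin-L\"of random for $\lambda$ as soon as it is random for some stationary measure.
\end{proposition}

In general $Q_x$ is not computable. Our first result avoids the limit: it conditions on the frequencies of words whose length grows with~$n$. A \emph{kernel of order $k$} assigns to each word $u$ of length $k$ a distribution $q(\cdot|u)$ on $\{0,1\}$. For $w=w_0\dots w_{n-1}$, the \emph{empirical entropy of order $k$} is
\[
L_k(w)=\min_q\ \sum_{k\le i<n} -\log q(w_i\,|\,w_{i-k}\dots w_{i-1}),
\]
where the minimum is over all such kernels. Let $\LZ(w)$ be the length of the output of the Lempel--Ziv algorithm~\cite{ZL} on~$w$.

\begin{theorem}\label{th:LZ}
Let $k(n)$ be computable, nondecreasing and unbounded, with $k(n)\le\frac12\log n$ for large~$n$. For every stationary-random $x$,
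\[
K(x_{<n}) \;=\; L_{k(n)}(x_{<n})+o(n) \;=\; \LZ(x_{<n})+o(n).
\]
\end{theorem}

It follows that a single algorithm learns the conditional probabilities of every stationary measure along each of its random sequences.

\begin{corollary}\label{cor:prediction}
There is a computable measure $\rho$ with the following property. If $P$ is stationary, $A$ is an oracle that computes $P$, and $x$ is Martin-L\"of random for $P$ relative to $A$, then $-\log P(x_{<n})=K(x_{<n})+o(n)$ and
\[
\lim_{n\to\infty}\frac1n\sum_{i<n}\bigl|\rho(1\,|\,x_{<i})-P(1\,|\,x_{<i})\bigr|=0 .
\]
\end{corollary}

For ergodic measures, universal coding and prediction at random points were obtained by D\k{e}bowski and Steifer~\cite{DS}. For non-ergodic measures, earlier work that covers all computable measures concerns the existence of limits~\cite{Vyugin98,Hochman,FT,MNZ} or recurrence~\cite{Veltri}.

\medskip
We return to formula~\eqref{eq:entropy}. It can fail only for sequences of very large computational power.

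\begin{theorem}\label{th:threshold}
If $x$ is stationary-random and $(x\oplus\emptyset')'$ does not compute $\emptyset'''$, then $Q_x$ is ergodic and $K(x_{<n})/n$ converges to $h(Q_x)$.
\end{theorem}

\noindent
In particular, this holds for all stationary-random $x\le_T\emptyset'$. Hence sequences such as Chaitin's $\Omega$, on which the counterexample in~\cite{Bauwens} is built, are never exceptions. One jump higher, the formula fails almost as badly as it can.

\begin{theorem}\label{th:example}
For every $\eps>0$ there are a computable stationary measure $P$ and a sequence $x\le_T\emptyset''$ that is Martin-L\"of random for $P$, such that
\[
K(x_{<n})=O(\log n)\qquad\text{and}\qquad Q_x\ge(1-\eps)\lambda .
\]
In particular, $h(Q_x)\ge 1-\eps$.
\end{theorem}

For this $x$ we have $(x\oplus\emptyset')'\le_T\emptyset'''$, so the bound in Theorem~\ref{th:threshold} is attained. By Proposition~\ref{prop:computable} we cannot take $\eps=0$. The example also shows that Theorem~\ref{th:LZ} cannot be proved by passing through $h(Q_x)$: no Markov model of fixed order compresses $x$ below $1-\eps$ per bit, whereas $\LZ(x_{<n})=o(n)$. We determine the least possible value of $(x\oplus\emptyset')'$ for an exception, but we do not characterize the Turing degrees of the exceptions.

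\medskip
The proofs use several known ideas. Lemmas~\ref{lem:greedy} and~\ref{lem:compressible} are covering arguments in the style of Ornstein and Weiss; see~\cite{Shields}. In Lemma~\ref{lem:delta2}, the changes of a computable approximation are paid for by a telescoping sum, as in the theory of Oberwolfach randomness~\cite{BGKNT,MNZ}. Theorem~\ref{th:example} uses cutting and stacking, which was applied to random sequences in~\cite{Vyugin98,FT}. Its nested procedures resemble those of the decanter method~\cite{Nies}.

\medskip
\noindent
{\em Definitions}\,
Logarithms have base $2$. For a word $w$, $[w]$ is the set of its infinite extensions and $\mu(w)=\mu([w])$. For stationary $\mu$, let $h_k(\mu)$ be the conditional entropy of the bit $y_k$ given $y_{<k}$. These numbers decrease to $h(\mu)$, and the entropy of $y_{<M}$ is $\sum_{i<M}h_i(\mu)\ge Mh_M(\mu)$. The real $L_k(w)$ is computable from $k$ and $w$, and $L_{k+1}(w)\le L_k(w)$. For fixed $k$ and stationary-random $x$ we have $L_k(x_{<n})/n\to h_k(Q_x)$. Two standard upper bounds in terms of $L_k$ are proved in the appendix. For basic facts on randomness we refer to~\cite{DH}.

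We use randomness through the Solovay criterion. Suppose that the sets $U_j$ are uniformly effectively open and that $\sum_j\mu(U_j)\le\kappa$ for all stationary~$\mu$, where $\kappa$ is an integer. Then a stationary-random sequence lies in only finitely many $U_j$. Indeed, the sets of sequences that lie in more than $\kappa2^n$ of the $U_j$ form a blind test for every stationary measure.

Let $\B$ be a set of nonempty words. For a word $z$, let $\cov(\B,z)$ be the largest total length of a family of non-overlapping occurrences in $z$ of words from~$\B$. For a clopen set $S$ and $\theta>0$, let $Z(\B,m,S,\theta)$ be the set of $y\in S$ that have a prefix $w\in\B$ of length at most $m$ such that $T^iy\in S$ for at most $\theta|w|$ values of $i<|w|$.

\begin{lemma}\label{lem:greedy}
For every stationary $\mu$ and $M\ge 2m$,
\[
\mu\bigl(Z(\B,m,S,\theta)\bigr)\le\frac{2\theta}{M}\int\cov(\B,y_{<M})\dd\mu(y).
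\]
\end{lemma}
\begin{proof}
Call the set $Z$ and fix $y$. Take the first $i\le M-m$ with $T^iy\in Z$, mark an occurrence at position $i$ of a word $w$ that witnesses this, and continue the search at position $i+|w|$. The marked occurrences are disjoint and lie inside $y_{<M}$. They contain all $i\le M-m$ with $T^iy\in Z$. Since $Z\subseteq S$, an occurrence of $w$ contains at most $\theta|w|$ such positions. So their number is at most $\theta\,\cov(\B,y_{<M})$. Its integral is $(M-m+1)\mu(Z)\ge M\mu(Z)/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:computable}]
Suppose that $x$ is not random for $Q_x$. Then there are uniformly enumerable sets of words $V_j$, each containing a prefix of $x$, with $\sum_{\sigma\in V_j}Q_x(\sigma)\le2^{-j}$. Compute rationals $\theta_{j,\sigma}$ strictly between $Q_x(\sigma)$ and $Q_x(\sigma)+2^{-j-2|\sigma|}$. Let $\B$ contain all nonempty words, and let $U_j$ be the union of the sets $Z(\B,m,[\sigma],\theta_{j,\sigma})$ over all $m$ and all $\sigma\in V_j$. These sets increase with~$m$. By Lemma~\ref{lem:greedy}, $\mu(U_j)\le2\sum_{\sigma\in V_j}\theta_{j,\sigma}\le6\cdot2^{-j}$ for all stationary~$\mu$. But $x$ lies in every $U_j$, because the frequency of $\sigma$ in $x$ converges to $Q_x(\sigma)<\theta_{j,\sigma}$. This contradicts the Solovay criterion.
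\end{proof}

\medskip
Theorems~\ref{th:LZ} and~\ref{th:threshold} rest on the same observation. The quantity $h_k(\mu)$ can decrease by at most $1$ in total, and words that are much more compressible than their statistics of order $k$ suggest use up part of this decrease. We give this property a name.

A \emph{scale} is a computable sequence of positive integers with $n_{s+1}\ge2^{n_s}$. Uniformly enumerable sets $\B_0,\B_1,\dots$ of nonempty words are \emph{telescoping} for this scale if there is an integer $\kappa\ge1$ such that for every stationary $\mu$ there are numbers $c_s\in[0,\kappa]$ with
\begin{equation}\label{eq:tel}
\int\cov(\B_s,y_{<n_t})\dd\mu(y)\le n_t\,(c_s-c_t)\qquad\text{for all } s<t.
\end{equation}
The numbers $c_s$ depend on $\mu$ and are necessarily nonincreasing. We write $Z_{s,t}(S,\theta)$ for $Z(\B_s,n_t,S,\theta)$. We write $W_{s,t}$ for $Z_{s,t}(\cantor,1)$, the set of sequences that have a prefix in $\B_s$ of length at most~$n_t$. Lemma~\ref{lem:greedy} with $M=n_{t+1}$ gives, for $s\le t$,
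\begin{equation}\label{eq:Z}
\mu\bigl(Z_{s,t}(S,\theta)\bigr)\le2\theta\,(c_s-c_{t+1}),\qquad \mu(W_{s,t})\le 2\,(c_s-c_{t+1}).
\end{equation}

\begin{lemma}\label{lem:compressible}
Let $\gamma>0$ be rational. For every scale with $n_0$ large enough, the following sets are telescoping:
\[
\B_s=\bigl\{w:\ |w|\ge n_{s+1}\ \text{ and }\ K(w)<L_{n_s}(w)-\gamma|w|\bigr\}.
\]
\end{lemma}
\begin{proof}
The sets are uniformly enumerable. Fix a stationary $\mu$ and $s<t$, and put $k=n_s$, $M=n_t$ and $\delta=2^{-k}$. We take $n_0$ so large that $k2^{-k}\le\gamma/2$ and $(k+2)2^{-k}\le2^{-s-1}$ for all~$s$. Let $q(a|u)=\mu(ua)/\mu(u)$ be the kernel of order $k$ of $\mu$, defined arbitrarily if $\mu(u)=0$.

Consider the following process, which writes a word from left to right. With probability $1-\delta$ it appends one bit. This bit is uniform if fewer than $k$ bits have been written, and is drawn from $q$ otherwise. For each nonempty $w$, it appends the block $w$ with probability $\delta2^{-K(w)}$. With the remaining probability it stops. Let $\nu(z)$ be the probability that at some moment exactly $z$ has been written. Then $\sum_{|z|=M}\nu(z)\le1$.

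Let $|z|=M$ and $\mu(z)>0$, and put $F(z)=\sum_{k\le i<M}-\log q(z_i|z_{i-k}\dots z_{i-1})$. Choose a family of occurrences that attains $\cov(\B_s,z)$. One way to write $z$ is to produce these occurrences as blocks and all other bits one by one. A block $w$ costs $k+K(w)$ bits, and the terms of $F(z)$ at its positions add up to at least $L_k(w)$. Since $|w|\ge2^k$, we have $L_k(w)-K(w)-k\ge\gamma|w|/2$. Using $-\log(1-\delta)\le2\delta$, we get
\[
-\log\nu(z)\le2\delta M+k+F(z)-\tfrac\gamma2\,\cov(\B_s,z).
\]
Take the expectation for $z=y_{<M}$. On the left it is at least the entropy of $y_{<M}$, hence at least $Mh_M(\mu)$. The expectation of $F$ is at most $Mh_k(\mu)$, and $2\delta M+k\le(k+2)2^{-k}M$. Therefore
\[
\tfrac\gamma2\int\cov(\B_s,y_{<M})\dd\mu(y)\le M\bigl(h_k(\mu)-h_M(\mu)+2^{-s-1}\bigr).
\]
So~\eqref{eq:tel} holds with $c_s=\frac2\gamma\bigl(h_{n_s}(\mu)+2^{-s}\bigr)\le4/\gamma$.
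\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LZ}]
Fix a rational $\gamma>0$. Choose a scale to which Lemma~\ref{lem:compressible} applies and such that $k(n)\ge n_s$ for all $n\ge n_{s+1}$. The sets $W_{s,s+2}$ are uniformly effectively open, and by~\eqref{eq:Z},
\[
\sum_s\mu(W_{s,s+2})\le2\sum_s(c_s-c_{s+3})\le6\kappa
\]
for every stationary~$\mu$. Hence $x\notin W_{s,s+2}$ for all large~$s$. For such $s$ and $n_{s+1}\le n\le n_{s+2}$ this gives
\[
K(x_{<n})\ge L_{n_s}(x_{<n})-\gamma n\ge L_{k(n)}(x_{<n})-\gamma n .
\]
As $\gamma$ is arbitrary, $L_{k(n)}(x_{<n})\le K(x_{<n})+o(n)$. The reverse inequality follows from Lemma~\ref{lem:folklore}(a). Applying the result to $k(n)=\lfloor\log\log n\rfloor$ and using Lemma~\ref{lem:folklore}(b), we obtain $\LZ(x_{<n})\le K(x_{<n})+o(n)$. Finally, $K(w)\le\LZ(w)+O(\log|w|)$ for all~$w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prediction}]
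Let $\rho$ be the measure of Lemma~\ref{lem:folklore}(a), and let $k(n)=\lfloor\log\log n\rfloor$. The proof of Theorem~\ref{th:LZ} relativizes to~$A$. Omitting the argument $x_{<n}$ and terms of size $o(n)$, we have
\[
-\log P\le K^A\le K\le-\log\rho\le L_{k(n)}\le K^A\le-\log P,
\]
where the first inequality is the Levin--Schnorr theorem. So all these quantities agree up to $o(n)$.

The second claim follows by an argument of Vovk~\cite{Vovk}. For $P(w)>0$ let $\alpha(w)=\sum_a\sqrt{\rho(a|w)P(a|w)}$ and $\nu(a|w)=\sqrt{\rho(a|w)P(a|w)}/\alpha(w)$. Let $\nu(w)$ be the product of these conditional probabilities along $w$ if $P(w)>0$, and $0$ otherwise. Then $\nu$ is lower semicomputable relative to $A$, and $\sum_{|w|=n}\nu(w)\le1$. Hence $-\log P(x_{<n})\le K^A(x_{<n})+O(1)\le-\log\nu(x_{<n})+O(\log n)$, which can be rewritten as
\[
\sum_{i<n}-\log\alpha(x_{<i})\le\tfrac12\log\frac{P(x_{<n})}{\rho(x_{<n})}+O(\log n)=o(n).
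\]
Now use $|\rho(1|w)-P(1|w)|^2\le1-\alpha(w)^2\le-2\ln\alpha(w)$ and the Cauchy--Schwarz inequality.
\end{proof}

\medskip
For Theorem~\ref{th:threshold} we study sequences that \emph{persist} in a telescoping family, meaning that for every $s$ they have infinitely many prefixes in $\B_s$. The next lemma says that such a sequence also passes tests for its limit measure that use the halting problem. No computability of the limit measure is needed.

\begin{lemma}\label{lem:delta2}
Let $x$ be stationary-random and persist in a telescoping family. Let $S_0,S_1,\dots$ be a $\emptyset'$-computable sequence of clopen sets with $Q_x(S_j)<2^{-j}$. Then $x$ lies in only finitely many~$S_j$.
\end{lemma}
\begin{proof}
By the limit lemma there are computable clopen sets $S_{j,t}$ that equal $S_j$ for all large~$t$. For each $j$, split $\mathbb N$ into the maximal intervals on which $t\mapsto S_{j,t}$ is constant. Let $s(j,t)$ be the first element of the interval that contains $t$, and put
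\[
U_j=\bigcup_t Z_{s(j,t),\,t}\bigl(S_{j,t},2^{-j}\bigr).
\]
These sets are uniformly effectively open. Within one interval, the sets in the union increase with~$t$. So by~\eqref{eq:Z}, an interval $[s,e]$ contributes measure at most $2^{1-j}(c_s-c_{e+1})$, and the final interval $[s,\infty)$ contributes at most $2^{1-j}c_s$. The sum telescopes, and $\mu(U_j)\le2^{1-j}\kappa$ for every stationary~$\mu$. Thus $x$ lies in only finitely many~$U_j$.

Suppose that $x\in S_j$, and let $[s,\infty)$ be the final interval for~$j$. For all large $n$, fewer than $2^{-j}n$ of the points $T^ix$ with $i<n$ lie in $S_j$. By persistence, $x_{<n}\in\B_s$ for one such~$n$. Hence $x\in U_j$.
\end{proof}

\begin{lemma}\label{lem:high}
If a stationary-random $x$ persists in a telescoping family, then $(x\oplus\emptyset')'$ computes~$\emptyset'''$.
\end{lemma}
\begin{proof}
Suppose that it does not. We use Martin's characterization of high degrees~\cite{Martin}, relativized to $\emptyset'$: for every function $\varphi\le_T x\oplus\emptyset'$ there is then a function $g\le_T\emptyset'$ such that $\varphi(s)\le g(s)$ for infinitely many~$s$. We apply this twice. Note that $\emptyset'$ computes the clopen sets $W_{s,t}$.

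Let $\varphi(s)$ be the least $t>s$ such that $x\in W_{r,t}$ for all $r\le s$. It exists by persistence. Choose $g$ as above, increasing and with $g(s)>s$. Put $s_0=0$, $s_{i+1}=g(s_i)$ and $Y_i=W_{s_i,s_{i+2}}$. If $s_i\le s<s_{i+1}$ and $\varphi(s)\le g(s)$, then $\varphi(s)\le s_{i+2}$, and so $x\in Y_i$. Hence $x$ lies in infinitely many~$Y_i$. On the other hand, \eqref{eq:Z} for the stationary measure $\mu=Q_x$ gives
\[
\sum_iQ_x(Y_i)\le2\sum_i(c_{s_i}-c_{s_{i+3}})\le6\kappa .
\]

Let $\psi(j)$ be the least $I$ such that $x$ lies in at least $7\kappa2^j$ of the sets $Y_0,\dots,Y_I$. Again $\psi\le_T x\oplus\emptyset'$, so there is $\tilde g\le_T\emptyset'$ with $\psi(j)\le\tilde g(j)$ for infinitely many~$j$. Let $S_j$ be the set of sequences that lie in at least $7\kappa2^j$ of the sets $Y_0,\dots,Y_{\tilde g(j)}$. This is a $\emptyset'$-computable sequence of clopen sets, and $Q_x(S_j)<2^{-j}$ by Markov's inequality. But $x\in S_j$ for infinitely many $j$, contrary to Lemma~\ref{lem:delta2}.
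\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
By Lemma~\ref{lem:high}, it is enough to show that if either conclusion fails, then $x$ persists in a telescoping family.

Lemma~\ref{lem:folklore}(a) gives $\limsup_n K(x_{<n})/n\le h_k(Q_x)$ for every $k$. So if~\eqref{eq:entropy} fails, there is a rational $\gamma>0$ with $\liminf_nK(x_{<n})/n<h(Q_x)-\gamma$. For each $s$, the ratio $L_{n_s}(x_{<n})/n$ converges to $h_{n_s}(Q_x)\ge h(Q_x)$. Hence $x$ persists in the family of Lemma~\ref{lem:compressible}.

\medskip
Now suppose that $Q_x$ is not ergodic. Then there is a word $\sigma$, say of length $\ell$, whose limit frequency is not $Q_x$-almost surely constant. Let $\fr(u)$ be the number of occurrences of $\sigma$ in $u$, divided by $|u|$. By the ergodic theorem there is a rational $\gamma>0$ such that for all large $k$ the variance of $\fr(y_{<k})$ under $Q_x$ exceeds~$\gamma$. Put
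\[
V_k(w)=\min_{c\in\mathbb R}\ \sum_{0\le i\le|w|-k}\bigl(\fr(w_i\dots w_{i+k-1})-c\bigr)^2,
\]
and let $\B_s$ be the set of $w$ with $|w|\ge n_{s+1}$ and $V_{n_s}(w)>\gamma|w|$. For fixed $k$, the ratio $V_k(x_{<n})/n$ converges to the variance above. So if $n_0$ is large, $x$ persists in this family.

It remains to check~\eqref{eq:tel}. Let $k=n_s\ge\ell$ and $M=n_t$. For a word $z$ of length $M$, put $r=\fr(z)$ and $a_i=\fr(z_i\dots z_{i+k-1})$ for $0\le i\le M-k$. All but at most $2k$ occurrences of $\sigma$ in $z$ are counted in $k-\ell+1$ of the numbers $a_i$. Hence $\sum_ia_i\ge Mr-2k-M\ell/k$. Disjoint subwords of $z$ involve disjoint sets of indices $i$, so
\[
\gamma\,\cov(\B_s,z)\le\sum_i(a_i-r)^2\le\sum_ia_i^2-Mr^2+4k+2M\ell/k .
\]
Let $\mu$ be stationary and $v_k=\int\fr(y_{<k})^2\dd\mu(y)$. The expectation of the right side is at most $M(v_k-v_M+4k2^{-k}+2\ell/k)$. If $n_0$ is large, then $4k2^{-k}+2\ell/k\le2^{-s-1}$ for all~$s$. So~\eqref{eq:tel} holds with $c_s=(v_{n_s}+2^{-s})/\gamma\le2/\gamma$.
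\end{proof}

\bigskip
We turn to Theorem~\ref{th:example} and first explain the idea. A \emph{de Bruijn word of order $s$} is a word of length $2^s$ in which every word of length $s$ occurs once cyclically. Such a word is easy to describe, yet its short subwords have uniform statistics. We start with a reservoir of uniform measure, and at stage $s$ we may convert part of it into repetitions of a de Bruijn word of order~$s$. This change is invisible on words of length at most $s$, so the measure stays computable. We want a random $x$ that has infinitely many prefixes consisting mostly of such words, with orders that tend to infinity.

To this end we repeatedly mix a set of candidates for $x$ with a much larger amount of converted material, until the candidates are seen to be non-random. Each mixing dilutes the candidates, so if every piece of material were used once, a test could cover them at a small fraction of our cost. We therefore reuse it. Whenever a set of candidates needs new material, this material is first used to process small portions of all other candidates that are waiting.

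\medskip
We now describe the framework. A \emph{tower} is a finite sequence of disjoint half-open rational intervals of equal length in $[0,1)$, called its levels, each labelled with a bit. Its \emph{name} is the word formed by the labels from bottom to top, and its \emph{height} is the length of the name. We identify a tower $B$ with the union of its levels and write $|B|$ for its Lebesgue measure, or \emph{mass}. The \emph{future} of a point of $B$ is the suffix of the name that starts at the level of this point.

At stage $0$ there is one tower, with a single level $I_0=[0,\ell_0)$ labelled~$0$. At each stage $s\ge1$ we perform one of three operations.
\begin{itemize}
\item \emph{Create} a tower of a given rational mass from the unused part of $[0,1)$. Its name is the lexicographically first de Bruijn word of order~$s$.
\item \emph{Cut} a tower into two columns, by dividing all its levels in the same rational proportion. Both columns keep the name.
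\item \emph{Merge} two towers with names $u$ and $v$. We divide them into $e$ and $f$ equal columns, with $e$ and $f$ chosen so that all columns have the same width, and stack the columns. The new name is $u^ev^f$.
\end{itemize}
Each stage ends with a \emph{repetition}: every tower is divided into $2^s$ equal columns, which are stacked. Thus a name $w$ becomes $w^{2^s}$. All these steps only extend the future of a point, and after stage $s$ all heights are at least~$2^s$.

\begin{lemma}\label{lem:towers}
For every computable infinite sequence of operations there is a computable stationary measure $P$ with the following properties. Let $\omega\in I_0$ be Martin-L\"of random for Lebesgue measure.
\begin{itemize}
\item[(a)] The futures of $\omega$ converge to a sequence $x\le_T\omega$ that is Martin-L\"of random for $P$, and $K(x_{<n})=O(\log n)$.
\item[(b)] Suppose that for every $r$ the point $\omega$ lies at some stage in a tower in which a fraction at least $1-\eps$ of the mass was created after stage~$r$. Then $Q_x\ge(1-\eps)\lambda$.
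\end{itemize}
\end{lemma}
\begin{proof}
For a word $w$, let $P_w$ be the average of the point masses at the first $|w|$ shifts of $www\dots$. Let $P_s$ be the sum of $|B|\,P_{\mathrm{name}(B)}$ over all towers $B$ after stage $s$, plus $\lambda$ times the unused mass. This is a stationary probability measure. Cuts and repetitions do not change it. A creation at stage $s$ does not change it on words of length at most~$s$. A merge at stage $s$ changes the value at a word $\sigma$ only because of the last $|\sigma|$ levels of the parts $u^e$ and $v^f$, hence by at most $2|\sigma|2^{1-s}$. So $P_s(\sigma)$ converges at a computable rate, and the limit $P$ is a computable stationary measure.

The points that fall in the top column of the repetition at stage $s$ have total measure at most~$2^{-s}$. So this happens to $\omega$ only finitely often. Hence for all large~$s$:
\begin{quote}
$(*)$ If $w$ is the name of the tower of $\omega$ just before the repetition of stage $s$, then the future of $\omega$ after stage $s$ begins with a cyclic shift of~$w$.
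\end{quote}
As $|w|\ge2^{s-1}$, the futures converge to an infinite sequence~$x$. It is computable from $\omega$, because $\omega$ is irrational. The set of points whose future after stage $s$ begins with $\sigma$ increases with $s$ and has measure at most $P_s(\sigma)$. The union of these sets therefore has measure at most $P(\sigma)$. So a test for $P$ that covers $x$ pulls back to a test for Lebesgue measure that covers~$\omega$. Hence $x$ is random for~$P$.

For $n>1$, consider the merge or repetition after which the future of $\omega$ first has length at least~$n$. By $(*)$ it takes place at a stage $s\le\log n+O(1)$, when there are at most $s+1$ towers. Then $x_{<n}$ is a prefix of $u'u^ivvv\dots$, where $u$ and $v$ are names of towers at that moment, $u'$ is a suffix of $u$ shorter than $n$, and $i\le n$. These data can be specified with $O(\log n)$ bits. This proves~(a).

For (b), fix a nonempty $\sigma$ and a large $r\ge|\sigma|$. Take a tower as in the assumption, and let $w$ be its name just before the repetition of the stage in question. The name $w$ is a concatenation of complete de Bruijn words and of letters $0$ from $I_0$. Words of order above $r$ occupy a fraction at least $1-\eps$ of it. A de Bruijn word of order $s\ge|\sigma|$ contains $\sigma$ at least $2^{s-|\sigma|}-|\sigma|$ times. By $(*)$, the frequency of $\sigma$ in $x_{<|w|}$ is therefore at least
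\[
(1-\eps)\bigl(2^{-|\sigma|}-|\sigma|2^{-r}\bigr)-|\sigma|/|w| .
\]
Here $|w|\ge2^r$. Letting $r\to\infty$ and using Theorem~\ref{th:freq}, we get $Q_x(\sigma)\ge(1-\eps)2^{-|\sigma|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}]
We may assume that $\eps<1$ is rational. Put
\[
p_j=\eps2^{-j-2},\qquad q_j=p_{j+1}/4,\qquad D_j=\lceil q_j^{-2}\rceil,\qquad \ell_0=p_0/(2D_0).
\]
Fix a nonempty effectively closed set $R\subseteq I_0$ of Martin-L\"of random reals. Write $R=\bigcap_sR_s$, where the $R_s$ form a computable decreasing sequence of finite unions of closed rational intervals.

A \emph{task} is a triple $(B,E,j)$. Here $B$ is a tower, the \emph{target} $E\subseteq B$ is a finite union of half-open rational intervals, and $j\in\mathbb N$ is the \emph{depth}. If $B$ is cut into columns, each column gives a task of the same depth, whose target is the part of $E$ in this column. We call it a \emph{portion} of the original task. The target is \emph{dead} at stage $s$ if its closure is disjoint from~$R_s$.

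We define a recursive procedure $\Mix(\LL,m)$. Its arguments are a list $\LL$ of tasks with disjoint towers and a rational $m>0$. It creates mass at most~$m$. If it terminates, it has created mass exactly $m$, and it returns one tower, formed by this new mass and all the towers of~$\LL$.

\begin{enumerate}
\item If $\LL$ is empty, create a tower of mass $m$ and return it.
\item Otherwise let $(B,E,j)$ be the last task of $\LL$ and let $\LL'$ be the rest of the list. If $E$ is dead at the current stage, merge $B$ with the result of $\Mix(\LL',m)$ and return this tower.
\item Otherwise split $E$ into two parts $E_1$ and $E_2$ at the midpoint of its convex hull. Put $r_1=q_j^2$, $r_2=q_j$ and $r_3=1-r_1-r_2$. Cut every tower of $\LL'$ in the proportions $r_1:r_2:r_3$. This gives three lists of portions $\LL_1,\LL_2,\LL_3$.
\begin{enumerate}
\item Merge $B$ with the result of $\Mix(\LL_1,r_1m)$. Call this tower $C_1$.
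\item Cut the task $(C_1,E_1,j+1)$ into $D_{j+1}$ portions of equal mass and append them to $\LL_2$. Let $C_2$ be the result of $\Mix$ on this list and $r_2m$.
\item Cut the task $(C_2,E_2,j+1)$ into $D_{j+1}$ portions of equal mass and append them to $\LL_3$. Return the result of $\Mix$ on this list and $r_3m$.
\end{enumerate}
\end{enumerate}
The construction is the run of $\Mix$ with $m=1/2$ and with the single task $(I_0,I_0,0)$. It uses total mass at most $\ell_0+1/2<1$, so there is always room for a creation.

\medskip
We first check that $C_1$ and $C_2$ consist mostly of new mass. Call $(\LL,m)$ \emph{admissible} if the depths in $\LL$ are nondecreasing, there are at most $D_j$ tasks of depth $j$, and the tower of each of them has mass at most $p_jm/D_j$. The towers of an admissible list have total mass at most $\sum_jp_jm=\eps m/2$.

The initial call is admissible. We claim that an admissible call makes only admissible calls. This is clear in steps 2 and 3(a). In step 3 we have $|B|\le p_jm/D_j\le\eps r_1m/2$, and so
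\[
|C_1|\le|B|+(1+\eps/2)\,r_1m\le(1+\eps)\,r_1m\le p_{j+1}r_2m .
\]
All tasks of $\LL'$ have depth at most $j$, so the call in 3(b) is admissible. Since $r_3\ge1/2$, this gives
\[
|C_2|\le(1+\eps/2)\,r_2m\le p_{j+1}m/2\le p_{j+1}r_3m ,
\]
and the call in 3(c) is admissible too. This proves the claim. The towers $C_1$ and $C_2$ contain mass $r_1m$ and $r_2m$, respectively, that was created during the current call. By the two estimates:
\begin{quote}
$(**)$ In each of $C_1$ and $C_2$, a fraction at least $1-\eps$ of the mass was created after the start of the call in which they are defined.
\end{quote}

\medskip
Next we find the point $\omega$. If a call terminates, then all targets in its list are disjoint from~$R$. This follows by induction on the finite tree of its subcalls, since every target is either dead or divided among the targets of the subcalls. As $R$ meets $I_0$, the initial call does not terminate. A call that does not terminate makes exactly one subcall that does not terminate. We obtain an infinite chain of nested non-terminating calls $M_0,M_1,\dots$, all with nonempty lists.

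Let us identify a task with its portions. Then the list of $M_{i+1}$ arises from the list of $M_i$ by removing the last task. If this task has depth $j$ and $M_{i+1}$ is called in step 3(b) or 3(c), then also $D_{j+1}$ new tasks of depth $j+1$ are appended; we call them its \emph{children}. Each task is the last one in at most one of the lists. By induction on $j$, there are only finitely many $i$ for which the last task of $M_i$ has depth at most~$j$. Let $i_j$ be the largest such~$i$.

The last task of $M_{i_j+1}$ has depth greater than $j$. So the last task of $M_{i_j}$ has depth exactly $j$, and $M_{i_j+1}$ is called in step 3(b) or 3(c). After this, no new task of depth $j+1$ appears in the chain. Hence the last task of $M_{i_{j+1}}$ is a child of the last task of~$M_{i_j}$.

Let $E^j$ be the last target of $M_{i_j}$, and let $s_j$ be the stage at which this call starts. A merge is performed between the starts of $M_{i_j}$ and $M_{i_j+1}$. So $s_j\to\infty$, and the construction has infinitely many stages. We have $E^{j+1}\subseteq E^j$, and the diameter of $E^{j+1}$ is at most half that of $E^j$. Moreover, $E^j$ is not dead at stage $s_j$. Thus the sets $\overline{E^j}\cap R_{s_j}$ are nonempty, compact and decreasing, and their intersection is a single point $\omega\in R$. This point is Martin-L\"of random. In particular it is irrational, so it lies in every~$E^j$.

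The target $E^{j+1}$ is contained in one of the towers $C_1$, $C_2$ of the call $M_{i_j}$. By $(**)$, a fraction at least $1-\eps$ of this tower was created after stage~$s_j$. Lemma~\ref{lem:towers} now gives a computable stationary $P$ and a sequence $x\le_T\omega$ that is random for $P$, with $K(x_{<n})=O(\log n)$ and $Q_x\ge(1-\eps)\lambda$. We can write $Q_x=(1-\eps)\lambda+\eps Q$ with $Q$ stationary, so $h(Q_x)\ge1-\eps$ by the concavity of entropy.

\medskip
Finally, $\emptyset'$ decides whether a call terminates, and therefore computes the chain $M_0,M_1,\dots$. The index $i_j$ is the largest element of a finite set that is $\emptyset'$-computable uniformly in~$j$. So $\emptyset''$ computes the sequence $E^j$, and $x\le_T\omega\le_T\emptyset''$.
\end{proof}

\section*{Appendix: Two standard bounds in terms of empirical entropy}

The measure in the first part of the next lemma is a version of Ryabko's universal measure~\cite{Ryabko}. The second part is a form of Ziv's inequality; see~\cite{CT}.

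\begin{lemma}[Folklore]\label{lem:folklore}
\leavevmode
\begin{itemize}
\item[(a)] There is a computable measure $\rho$ such that for all $k$ and all words $w$ of length~$n$,
\[
-\log\rho(w)\le L_k(w)+2^k\log(n+1)+2k+1 .
\]
The same bound holds for $K(w)$, up to an additional term $O(\log n)$.
\item[(b)] For words $w$ of length $n$ and $k=\lfloor\log\log n\rfloor$, we have $\LZ(w)\le L_k(w)+o(n)$, uniformly in~$w$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\rho_k$ choose the first $k$ bits uniformly and the later bits from a kernel of order $k$, whose $2^k$ parameters are independent and uniform in $[0,1]$. A context that is followed by $a$ zeros and $b$ ones contributes the factor
\[
\frac{a!\,b!}{(a+b+1)!}\ge\frac1{n+1}\,\max_p\,p^a(1-p)^b .
\]
Hence $-\log\rho_k(w)\le k+L_k(w)+2^k\log(n+1)$. Take $\rho=\sum_{k\ge0}2^{-k-1}\rho_k$. Since $\rho$ is computable, $K(w)\le-\log\rho(w)+O(\log n)$.

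(b) The algorithm splits $w$ into distinct nonempty phrases $u^1,\dots,u^r$, possibly followed by one repeated phrase. Its output has length at most $r\log r+O(r+\log n)$. Because the phrases are distinct, $r=O(n/\log n)$. Let $q$ attain the minimum in $L_k(w)$, and for nonempty $u$ put
\[
\nu(u)=\frac{2^{-\min(k,|u|)}}{|u|(|u|+1)}\prod_{k\le i<|u|}q(u_i\,|\,u_{i-k}\dots u_{i-1}).
\]
These numbers sum to $1$, so $\prod_j\nu(u^j)\le r^{-r}$. Taking logarithms and using concavity,
\[
r\log r\le L_k(w)+rk+2r\log(1+n/r).
\]
The last two terms are $O(n\log\log n/\log n)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Bauwens} B.~Bauwens. Conditional measure and the violation of van Lambalgen's theorem for Martin-L\"of randomness. \emph{Theory of Computing Systems} 60, 2017. arXiv:1509.02884.

\bibitem{BST} B.~Bauwens, A.~Shen and H.~Takahashi. Conditional probabilities and van Lambalgen's theorem revisited. \emph{Theory of Computing Systems} 61, 2017. arXiv:1607.04240.

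\bibitem{BGHRS} L.~Bienvenu, P.~G\'acs, M.~Hoyrup, C.~Rojas and A.~Shen. Algorithmic tests and randomness with respect to a class of measures. \emph{Proceedings of the Steklov Institute of Mathematics} 274, 2011. arXiv:1103.1529.

\bibitem{BGKNT} L.~Bienvenu, N.~Greenberg, A.~Ku\v{c}era, A.~Nies and D.~Turetsky. Coherent randomness tests and computing the $K$-trivial sets. \emph{Journal of the European Mathematical Society} 18, 2016.

\bibitem{Brudno} A.~A.~Brudno. Entropy and the complexity of the trajectories of a dynamical system. \emph{Transactions of the Moscow Mathematical Society} 44, 1983.

\bibitem{CT} T.~M.~Cover and J.~A.~Thomas. \emph{Elements of Information Theory}, second edition. Wiley, 2006.

\bibitem{DS} \L.~D\k{e}bowski and T.~Steifer. Universal coding and prediction on ergodic random points. \emph{Bulletin of Symbolic Logic} 28, 2022. arXiv:2005.03627.

\bibitem{DH} R.~G.~Downey and D.~R.~Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.

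\bibitem{FT} J.~N.~Y.~Franklin and H.~Towsner. Randomness and non-ergodic systems. \emph{Moscow Mathematical Journal} 14, 2014. arXiv:1206.2682.

\bibitem{Hochman} M.~Hochman. Upcrossing inequalities for stationary sequences and applications. \emph{Annals of Probability} 37, 2009.

\bibitem{Hoyrup11} M.~Hoyrup. Randomness and the ergodic decomposition. In \emph{Computability in Europe (CiE 2011)}, Springer, 2011.

\bibitem{Hoyrup12} M.~Hoyrup. The dimension of ergodic random sequences. In \emph{STACS 2012}, LIPIcs 14, 567--576. arXiv:1107.1149.

\bibitem{Hoyrup13} M.~Hoyrup. Computability of the ergodic decomposition. \emph{Annals of Pure and Applied Logic} 164, 542--549, 2013.

\bibitem{KH} B.~Kjos-Hanssen. The probability distribution as a computational resource for randomness testing. \emph{Journal of Logic and Analysis} 2, 2010.

\bibitem{Martin} D.~A.~Martin. Classes of recursively enumerable sets and degrees of unsolvability. \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} 12, 1966.

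\bibitem{MNZ} K.~Miyabe, A.~Nies and J.~Zhang. Using almost-everywhere theorems from analysis to study randomness. \emph{Bulletin of Symbolic Logic} 22, 2016. arXiv:1411.0732.

\bibitem{Nies} A.~Nies. \emph{Computability and Randomness}. Oxford University Press, 2009.

\bibitem{Ryabko} B.~Ryabko. Prediction of random sequences and universal coding. \emph{Problems of Information Transmission} 24, 1988.

\bibitem{Shen} A.~Shen. Ergodic theorem and algorithmic randomness. arXiv:2306.12769, 2023.

\bibitem{Shields} P.~C.~Shields. \emph{The Ergodic Theory of Discrete Sample Paths}. American Mathematical Society, 1996.

\bibitem{Tak08} H.~Takahashi. On a definition of random sequences with respect to conditional probability. \emph{Information and Computation} 206, 2008.

\bibitem{Tak11} H.~Takahashi. Algorithmic randomness and monotone complexity on product space. \emph{Information and Computation} 209, 183--197, 2011.

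\bibitem{Veltri} J.~Veltri. Effective recurrence for computable measure-preserving transformations. arXiv:2609.12402, 2026.

\bibitem{Vovk} V.~G.~Vovk. On a randomness criterion. \emph{Soviet Mathematics Doklady} 35, 1987.

\bibitem{Vyugin98} V.~V.~V'yugin. Ergodic theorems for individual random sequences. \emph{Theoretical Computer Science} 207, 343--361, 1998.

\bibitem{ZL} J.~Ziv and A.~Lempel. Compression of individual sequences via variable-rate coding. \emph{IEEE Transactions on Information Theory} 24, 1978.

\end{thebibliography}

\end{document}
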